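\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\C{{\mathbb{C}}}
\def\G{{\overline{G}}}
\def\N{{\mathbb{N}}}
\def\O{{\mathcal{O}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\z{{\mathcal{Z}}}
\def\F{{\mathbb{F}}}
\newcommand{\dr}{\dim_{\mathrm{Rok}}}
\newcommand{\drc}{\dim^{c}_{\mathrm{Rok}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\scd}{scd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Rokhlin Dimension and Cohomological Dimension}
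\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a finitely generated, residually finite group whose profinite completion has strict cohomological dimension $s<\infty$ acts on the Jiang--Su algebra $\z$ with Rokhlin dimension at most $s$, with commuting towers. If the group has the Haagerup property, then all its amenable, strongly outer actions on classifiable C*-algebras obey the same bound. An index obstruction gives matching lower bounds. For a torsion-free polycyclic group of Hirsch length $h$, strongly outer actions have dimension exactly $h+1$ on $\z$ and exactly $h$ on $\O_\infty$, whereas $\Z\wr\Z$ has no action of finite dimension on either algebra. We also find all possible values for three large classes of groups, and realize each value on a simple C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

Rokhlin dimension counts the systems of Rokhlin towers that are needed to cover the unit of a C*-algebra. It is due to Hirshberg, Winter and Zacharias \cite{HWZ15}, and was extended to residually finite groups by Szab\'o, Wu and Zacharias \cite{SWZ19}. We write $\drc$ for the version in which the systems commute with each other, and $\dr$ for the version in which they need not. The commuting version is the hypothesis of the absorption theorems in \cite{HWZ15, SWZ19, Sza19}, and it is much harder to verify.

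For amenable groups, strong outerness gives non-commuting towers in great generality, by work of Liao \cite{Lia17} and of Gardella, Hirshberg and Vaccaro \cite{GHV22}. Commuting towers meet topological obstructions. Hirshberg and Phillips showed that no non-trivial finite group acts on $\z$ or on $\O_\infty$ with finite $\drc$ \cite[Corollary 4.8]{HP15}, and that on other simple algebras $\drc$ can be finite and arbitrarily large \cite{HP26}. In the positive direction, Szab\'o \cite{Sza19} and Wouters \cite{Wou23} constructed commuting towers for strongly outer automorphisms. Szab\'o's argument also applies to actions of $\Z^m$ on strongly self-absorbing algebras.

Recently, Vaidyanathan \cite{Vai26} proved that a finite value of $\drc$ never exceeds $\scd(\G)$, the strict cohomological dimension of the profinite completion of the acting group. He also showed that $\drc=2$ for strongly outer automorphisms of $\z$. Two questions remain. For which groups does strong outerness produce commuting towers at all? And which values occur for a given group? Our first theorem shows that the hypothesis which bounds the number of towers also creates them. Throughout, \emph{classifiable} is short for unital, simple, separable, nuclear and $\z$-stable; the UCT is not assumed.

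\begin{mainthm}\label{thm_existence}
Let $G$ be a non-trivial, finitely generated, residually finite group with $s:=\scd(\G)<\infty$.
\begin{enumerate}
\item There is an action $\delta$ of $G$ on $\z$, extending continuously to $\G$, with $\drc(\delta)\leq s$.
\item If $G$ has the Haagerup property, then $\drc(\alpha)\leq s$ for every amenable, strongly outer action $\alpha$ of $G$ on a classifiable C*-algebra.
\end{enumerate}
\end{mainthm}

Both parts apply to torsion-free polycyclic groups, free groups, surface groups and right-angled Artin groups. The next theorem gives exact values. It uses Serre's notion of a good group, which we recall in Section \ref{sec_cohomology}.

\begin{mainthm}\label{thm_exact}
Let $G$ be a torsion-free, residually finite group. Suppose that some finite index subgroup is good and is the fundamental group of a closed aspherical spin$^c$ manifold of dimension $n\geq 1$.
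\begin{enumerate}
\item The values of $\drc$ for actions of $G$ on $\z$ are exactly $n+1$ and $+\infty$.
\item If $G$ is virtually polycyclic, then every strongly outer action on $\z$ has $\drc=n+1$, and every outer action on $\O_\infty$ has $\drc=n$. Each of $0,1,\ldots,n$ is attained on a UCT Kirchberg algebra.
\end{enumerate}
\end{mainthm}

Every non-trivial, torsion-free, virtually polycyclic group satisfies the hypothesis, with $n$ its Hirsch length. So do the fundamental groups of closed aspherical surfaces and $3$-manifolds \cite{GJZ08, AFW15}. For every torsion-free amenable group, Theorem \ref{thm_criterion} below computes $\drc$ on $\z$ from the range of a trace on $K_0$. For linear groups, the first question then has a purely algebraic answer.

\begin{mainthm}\label{thm_linear}
For a non-trivial, finitely generated, amenable linear group $G$, the following are equivalent.
\begin{enumerate}
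\item Some action of $G$ on $\z$ or on $\O_\infty$ has finite $\drc$.
\item Every strongly outer action of $G$ on a classifiable C*-algebra has finite $\drc$.
\item $G$ is torsion-free and has finite Hirsch length.
\end{enumerate}
\end{mainthm}

Torsion is therefore not the only obstruction. For instance, the Bernoulli shift of $\Z\wr\Z$ on $\z$ has $\dr\leq 2$ by \cite{GHV22}, but $\drc=+\infty$.

In the last section we allow arbitrary C*-algebras and turn to the second question.

\begin{mainthm}\label{thm_values}
Let $G$ be a non-trivial, finitely generated, residually finite group. The finite values of $\drc$ for actions of $G$ form an initial segment of $\{0,1,2,\ldots\}$. Each of them is attained on a unital, simple, separable, exact C*-algebra. The segment consists of all integers $0\leq d\leq\scd(\G)$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $G$ is good and of type $FP_\infty$;
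\item $G$ has property $(\tau)$, for example because it has property (T);
\item $G$ is not torsion-free.
\end{enumerate}
On the other hand, there is such a group $G$ with $\scd(\G)=+\infty$ for which the segment is finite.
\end{mainthm}

We do not have a formula for the segment that is valid for every group, and the last assertion shows that $\scd(\G)$ cannot be one.

The starting point for Theorem \ref{thm_existence} is the equivariant map between joins constructed in \cite{Vai26}. Its restriction to a smaller join is null-homotopic, and we feed this homotopy into an inductive limit in the style of Jiang and Su \cite{JS99}. Part (2) then follows from the classification theorems of Gabe and Szab\'o \cite{GS24} and Gardella \cite{Gar26}. Our lower bounds do not use classification. They are higher-dimensional versions of the rotation number and determinant arguments used for $\Z$ in \cite{Vai26}.

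\subsection{Notational Conventions}
Discrete groups are countable, and $G$ always denotes a residually finite group. The letters $Q$, $Q'$ and $R$ denote finite groups. A finite quotient $Q=G/H$ acts on spaces and modules, and $G$ acts through it. Maps between spaces are continuous. Crossed products are full. On a C*-algebra without traces, strongly outer means outer.

\section{Preliminaries}

\subsection{Joins and Rokhlin Dimension}\label{sec_joins}

We write $E_m(P)$ for the $m$-fold join of a finite or profinite group $P$. The space $E_m(Q)$ is a free simplicial $Q$-complex of dimension $m-1$. It is $(m-2)$-connected, so its K-theory is torsion-free. The inclusion $E_m(Q)\subset E_{m+1}(Q)$ is null-homotopic. If $R$ is a subgroup of $Q$, then any $R$-map $Q\to R$ induces an $R$-map $E_m(Q)\to E_m(R)$.

For a unital separable C*-algebra $A$, put $A_\infty:=\ell^\infty(A)/c_0(A)$ and $F(A):=A_\infty\cap A'$. Let $\alpha$ be an action of $G$ on $A$, and let $H$ be a normal subgroup of finite index. Then $\drc(\alpha,H)\leq d$ if and only if there is a unital equivariant $\ast$-homomorphism
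\[
C(E_{d+1}(G/H))\to F(A),
\]
and $\drc(\alpha)$ is the supremum of $\drc(\alpha,H)$ over $H$. If $G$ is finitely generated, then $\drc(\alpha)\leq d$ if and only if there is such a homomorphism on $C(E_{d+1}(\G))$. For general $A$, one replaces $F(A)$ by the relative central sequence algebras $F(D,A)$ of the separable invariant subalgebras $D$. For these facts, see \cite[Theorem 2.7]{Vai26} and the remark following it.

It follows that $\drc(\cdot,H)$ is a cocycle conjugacy invariant. It also follows that $\drc(\alpha\otimes\delta,H)\leq\drc(\delta,H)$ for actions on unital algebras.

\subsection{Cohomological Dimension}\label{sec_cohomology}

For a profinite group $P$, the number $\scd(P)$ is the supremum of those $m$ such that $H^m(P,M)\neq0$ for some discrete module $M$. The number $\cd(P)$ is defined in the same way using torsion modules. We have $\cd(P)\leq\scd(P)\leq\cd(P)+1$. Neither number increases on passing to a closed subgroup, and both are infinite if $P$ has torsion \cite[Chapter I]{Ser97}. If $P$ is non-trivial, then $\scd(P)\geq2$ \cite[Lemma 3.8]{Vai26}.

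The group $G$ is \emph{good} if $H^\ast(\G,T)\to H^\ast(G,T)$ is an isomorphism for every finite $G$-module $T$. In that case $\scd(\G)\leq\cd(G)+1$. Goodness is a commensurability invariant \cite{GJZ08}. Polycyclic groups \cite[Section I.2.6]{Ser97} and right-angled Artin groups \cite{Lor08} are good.

\begin{theorem}\cite[Theorems 1 and 3.10]{Vai26}\label{thm_vai}
Let $G$ be non-trivial and finitely generated, and let $n\geq\scd(\G)$ be an integer. For every finite quotient $Q$ of $G$, there is a larger finite quotient $Q'$ and a $G$-map $E_{n+2}(Q')\to E_{n+1}(Q)$. Moreover, every finite value of $\drc$ for an action of $G$ is at most $n$.
\end{theorem}

\subsection{Results from Classification}

We use three tools from the literature. The first is due to Higson and Kasparov \cite{HK01}, in the form given in \cite[Theorems 7.1 and 8.5]{MN06}.

\begin{theorem}\label{thm_hk}
Let $G$ be torsion-free with the Haagerup property, and let $A$ and $B$ be separable $G$-algebras.
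\begin{enumerate}
\item An equivariant $\ast$-homomorphism $A\to B$ which is a $KK$-equivalence is a $KK^G$-equivalence.
\item The natural map $KK^G(A,B)\to RKK^G(EG;A,B)$ is an isomorphism.
\item The canonical trace is integer-valued on $K_0(C^\ast(G))$.
\end{enumerate}
\end{theorem}

Part (3) also uses Atiyah's $L^2$-index theorem \cite{Ati76}. We apply part (2) as follows. If $Y$ and $Y'$ are compact metrizable $G$-spaces, then a $G$-map $\sigma:Y'\times EG\to Y$ defines a class $[\sigma]\in KK^G(C(Y),C(Y'))$. This class depends only on the $G$-homotopy class of $\sigma$ and is compatible with composition. It is the usual class when $\sigma$ does not depend on the second variable.

\begin{theorem}\label{thm_absorption}
Let $G$ be torsion-free with the Haagerup property, and let $\alpha$ be an amenable, strongly outer action on a classifiable C*-algebra $A$. Let $\delta$ be any action of $G$ on $\z$, or on $\O_\infty$ if $A$ is purely infinite. Then $\alpha$ is cocycle conjugate to $\alpha\otimes\delta$.
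\end{theorem}
\begin{proof}
The action $\alpha\otimes\delta$ is again amenable and strongly outer. The first factor embedding is unital and equivariant, and it induces an affine homeomorphism of trace spaces. It is a $KK^G$-equivalence by Theorem \ref{thm_hk}. The existence of such an embedding implies cocycle conjugacy. This is \cite[Theorem 5.9]{Gar26} if $A$ is stably finite, and it follows from \cite[Theorem 6.2]{GS24} if $A$ is purely infinite.
\end{proof}

The following is a special case of \cite[Corollary C]{CGSTW}. Its second part is due to Kirchberg.

\begin{theorem}\label{thm_embedding}
Let $B$ be a unital, separable, nuclear C*-algebra satisfying the UCT.
\begin{enumerate}
\item If $B$ has a faithful tracial state which is integer-valued on $K_0(B)$, then $B$ embeds unitally in $\z$.
\item If some homomorphism $K_0(B)\to\Z$ sends $[1]$ to $1$, then $B$ embeds unitally in $\O_\infty$.
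\end{enumerate}
\end{theorem}

\section{Main Results}

\subsection{An Action on the Jiang--Su Algebra}

Let $V$ be a finite-dimensional unitary representation of a finite group. Put $W:=V\oplus\C$, with the trivial action on $\C$, and define
\[
Z(V):=\{f\in C([0,1],B(V)\otimes B(W)): f(0)\in B(V)\otimes1,\ f(1)\in1\otimes B(W)\},
\]
with the pointwise adjoint action. This is a prime dimension drop algebra, so it has stable rank one and $\C\to Z(V)$ is a $KK$-equivalence \cite{JS99}. Equivariant algebras of this shape also appear in \cite{GHV22}.

The first lemma ignores the action. All homotopies below are through unital $\ast$-homomorphisms.

\begin{lemma}\label{lem_drop}
Let $m:=\dim(V\otimes W)$ and $t\in[0,1]$. The homomorphisms $Z(V)\to Z(V)\otimes M_m$ given by $a\mapsto a\otimes1$ and $a\mapsto1\otimes a(t)$ are homotopic.
\end{lemma}
\begin{proof}
Regard $Z(V)\otimes M_m$ as an algebra of functions with values in $B(V\otimes W\otimes V\otimes W)$. Let $\Sigma_V$ be the flip of the first and third legs, and let $\Sigma_W$ be the flip of the second and fourth. Define a unitary $U\in Z(V)\otimes M_m$ as follows.
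\begin{itemize}
\item On $[0,\frac13]$, put $U=\Sigma_Vu$, where $u$ runs from $1$ to $\Sigma_W$ through unitaries on the second and fourth legs.
\item On $[\frac13,\frac23]$, put $U=\Sigma_V\Sigma_W$.
\item On $[\frac23,1]$, put $U=v\Sigma_W$, where $v$ runs from $\Sigma_V$ to $1$ through unitaries on the first and third legs.
\end{itemize}
Let $r:[0,1]\to[0,1]$ equal $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. Then
\[
U(x)\big(a(r(x))\otimes1\big)U(x)^\ast=1\otimes a(r(x))\qquad(a\in Z(V),\ x\in[0,1]).
\]
The unitary group of $Z(V)\otimes M_m$ is connected, since this algebra has stable rank one and trivial $K_1$. On the left, deform $U$ to $1$ and deform $r$ to the identity, keeping the endpoints fixed. On the right, deform $r$ to the constant $t$.
\end{proof}

The next lemma converts a homotopy which ignores the action into an equivariant homomorphism.

\begin{lemma}\label{lem_step}
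Let $\phi:A\to A'$ be a unital equivariant homomorphism of $Q$-algebras. Let $e_0:A\to M_m$ be a unital homomorphism such that $1_{A'}\otimes e_0$ is homotopic to $\phi\otimes1_m$. Put $V:=\ell^2(Q)\otimes\C^m$, and define $e:A\to B(V)$ by $e(a):=\bigoplus_{q\in Q}e_0(q^{-1}a)$. Then there is a unital equivariant homomorphism $\Phi:A\to A'\otimes Z(V)$ with the following properties.
\begin{enumerate}
\item $\Phi(a)(0)=1_{A'}\otimes e(a)\otimes1_W$.
\item For every $t$, the homomorphism $a\mapsto\Phi(a)(t)$ respects the decomposition $V\otimes W=(V\otimes V)\oplus V$. On the first summand it is unitarily equivalent to $1_{A'}\otimes e\otimes1_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphism $e$ is equivariant. Let $h_t:A\to A'\otimes M_m$ be a homotopy from $1\otimes e_0$ to $\phi\otimes1$. Then
\[
H_t(a):=\bigoplus_{q\in Q}(q\otimes\id)\big(h_t(q^{-1}a)\big)\in A'\otimes B(V)
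\]
is an equivariant homotopy from $1\otimes e$ to $\phi\otimes1_V$. The flip of $V\otimes V$ commutes with $Q$, so it is joined to the identity by a path of unitaries $w_t$ commuting with $Q$, with $w_0=1$. Define
\[
\Phi(a)(t):=\big(1_{A'}\otimes w_t(e(a)\otimes1_V)w_t^\ast\big)\oplus H_t(a).
\]
At $t=0$ this is $1_{A'}\otimes e(a)\otimes1_W$. At $t=1$ it is $1_V\otimes(e(a)\oplus\phi(a))$, which lies in $A'\otimes1\otimes B(W)$. Hence $\Phi$ takes values in $A'\otimes Z(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_existence}]
Since $s<\infty$, the group $G$ is torsion-free, and in particular infinite. By Theorem \ref{thm_vai}, we may choose an increasing cofinal sequence $(Q_k)$ of finite quotients together with $G$-maps $E_{s+2}(Q_{k+1})\to E_{s+1}(Q_k)$. Put $X_k:=E_{s+1}(Q_k)$, and let $\pi_k:X_{k+1}\to X_k$ be the restricted map. Each $X_k$ is connected, and each $\pi_k$ is null-homotopic.

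We construct $Q_k$-algebras
\[
A_k:=C(X_k)\otimes Z(V_1)\otimes\cdots\otimes Z(V_k)
\]
and unital equivariant homomorphisms $\Phi_k:A_k\to A_{k+1}$, starting with $A_0:=C(X_0)$. Note that $A_k$ is an algebra of matrix-valued functions on $X_k\times[0,1]^k$. Every point evaluation is a multiple of an irreducible representation, and every irreducible representation arises in this way.

Suppose $A_k$ has been constructed. Fix a dense sequence in it. Let $\mathcal F_k\subset A_k$ consist of the images of the first $k$ terms of the sequences fixed in $A_0,\ldots,A_k$. Let $e_0$ be a finite direct sum of point evaluations such that $\|e_0(b)\|\geq\|b\|/2$ for all $b\in\mathcal F_k$. Put
\[
A_k':=C(X_{k+1})\otimes Z(V_1)\otimes\cdots\otimes Z(V_k),\qquad\phi_k:=\pi_k^\ast\otimes\id:A_k\to A_k'.
\]
Tensoring the null-homotopy of $\pi_k$ with the homotopies of Lemma \ref{lem_drop} shows that $\phi_k\otimes1$ is homotopic to $1\otimes\ev_y$ for every point $y$. Taking direct sums, we see that Lemma \ref{lem_step} applies to $\phi_k$, $e_0$ and the group $Q_{k+1}$. It yields $V_{k+1}$, a representation $e$ of $A_k$ on $V_{k+1}$, and $\Phi_k$. Write $n_k:=\dim V_{k+1}$, and note that $n_k\to\infty$.

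Let $A:=\varinjlim(A_k,\Phi_k)$. It carries a continuous action of $\G$. We check three properties.

\emph{$A$ is simple.} A non-zero ideal contains an element of norm one which is the image of some $a\in A_j$. Choose a term $b$ of the dense sequence in $A_j$ with $\|a-b\|<1/4$. For large $k$, the image $b_k$ of $b$ lies in $\mathcal F_k$ and has norm at least $3/4$. Then $\|e_0(b_k)\|\geq3/8$, so $e_0$ does not vanish on the image $a_k$ of $a$. By Lemma \ref{lem_step}(2), the function $\Phi_k(a_k)$ vanishes nowhere. It is therefore full in $A_{k+1}$, and the ideal is all of $A$.

\emph{$A$ has a unique tracial state.} Every tracial state of $A_{k+1}$ is an average of normalized traces of point evaluations. By Lemma \ref{lem_step}(2), its composition with $\Phi_k$ is $\frac{n_k}{n_k+1}\mathrm{tr}\circ e$ plus a positive functional of norm $\frac1{n_k+1}$. Hence any two tracial states of $A$ are within $\frac2{n_k+1}$ of each other on $A_k$, and so they are equal. One exists by compactness.

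\emph{$K_0(A)=\Z[1]$ and $K_1(A)=0$.} We have $K_\ast(A_k)\cong K^\ast(X_k)$, which is torsion-free. Evaluation at $0$ in the last variable, as a map $A_{k+1}\to A_k'\otimes B(V_{k+1})$, induces multiplication by $n_k$ on $K^\ast(X_{k+1})$. It is thus injective on K-theory. Its composition with $\Phi_k$ is $1\otimes e$, which annihilates $K_1(A_k)$ and the classes of rank zero in $K_0(A_k)$. So $\Phi_k$ annihilates these as well, and it preserves the unit.

The algebra $A$ is nuclear and satisfies the UCT. By the classification theorem \cite[Theorem A]{CGSTW}, $A\otimes\z\cong\z$. Let $\delta$ be the action on $A\otimes\z$ which is trivial on the second factor. Given a finite quotient $Q$ of $G$, we have a natural map $X_k\to E_{s+1}(Q)$ for all large $k$. Since $C(X_k)$ is central in $A_k$, the resulting equivariant homomorphisms $C(E_{s+1}(Q))\to A$ are asymptotically central. Hence $\drc(\delta)\leq s$, which proves (1).

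In the situation of (2), Theorem \ref{thm_absorption} gives $\drc(\alpha)=\drc(\alpha\otimes\delta)\leq s$.
\end{proof}

\subsection{An Index Obstruction}

An invariant tracial state $\tau$ on a $\Gamma$-algebra $A$ extends to $A\rtimes\Gamma$ through the conditional expectation. We denote the extension by the same letter. In particular, an invariant probability measure on a compact $\Gamma$-space $Y$ gives a trace on $C(Y)\rtimes\Gamma$.

\begin{lemma}\label{lem_traces}
Let $\Gamma$ act on $Y=E_{d+1}(R)$ through a surjection $\Gamma\to R$. Then all invariant probability measures on $Y$ induce the same homomorphism $K_0(C(Y)\rtimes\Gamma)\to\R$.
\end{lemma}
\begin{proof}
Restriction to the orbit of $y$ gives homomorphisms $C(Y)\rtimes\Gamma\to C(R)\rtimes\Gamma$ which depend continuously on $y$. So the trace $\tau_y$ given by the uniform measure on this orbit is, on each $K_0$-class, a locally constant function on the connected space $Y/R$. The trace given by an invariant measure $\nu$ is $\int\tau_y\,d\nu(y)$.
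\end{proof}

Fix a closed connected spin$^c$ manifold $M$ of dimension $n\geq1$, with universal cover $\widetilde M$ and fundamental group $\Gamma$. For a $\Gamma$-algebra $A$, let $I(A)$ be the algebra of continuous equivariant functions $\widetilde M\to A$. This is the section algebra of a locally trivial bundle over $M$ with fibre $A$. We use three standard properties.
\begin{enumerate}[label=(I\arabic*)]
\item The functor $I$ is exact. If an equivariant homomorphism $A\to B$ induces an isomorphism in K-theory, then so does $I(A)\to I(B)$. This follows from Mayer--Vietoris over the cells of $M$.
\item The Dirac operator of $M$, twisted by the Mishchenko bundle, defines a higher index $K_n(I(A))\to K_0(A\rtimes\Gamma)$ which is natural in $A$. Composing it with an invariant trace $\tau$ gives a homomorphism $\ind_\tau:K_n(I(A))\to\R$.
\item Let $\Gamma\to R$ be surjective, and let $\tau$ be the uniform trace on $C(R)$. Then $I(C(R))=C(\widehat M)$, where $\widehat M$ is the corresponding cover of $M$. By the $L^2$-index theorem \cite{Ati76},
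\[
\ind_\tau(\xi)=|R|^{-1}\big\langle\ch(\xi)\,\mathrm{Td}(\widehat M),[\widehat M]\big\rangle.
\]
For trivial $R$, this is the ordinary index $\ind:K^n(M)\to\Z$.
\end{enumerate}

\begin{defn}
A homomorphism $\Gamma\to G$ makes $M$ \emph{visible} in $G$ if the following holds for infinitely many primes $p$. There is a finite quotient of $G$ such that, writing $R$ for the image of $\Gamma$ in it, some class $c\in H^n(R,\Z/p)$ has non-zero pullback to $M$.
\end{defn}

\begin{theorem}\label{thm_obstruction}
Suppose that $M$ is visible in $G$. Let $\alpha$ be an action of $G$ on a unital separable C*-algebra $A$, and let $\iota:K^n(M)\to K_n(I(A))$ be induced by the unit of $A$.
\begin{enumerate}
\item If $\iota$ has a left inverse, then $\drc(\alpha)\geq n$.
\item If $\iota$ is surjective and $A$ has an invariant tracial state, then $\drc(\alpha)\geq n+1$.
\end{enumerate}
In particular, $\drc\geq n$ for every action on $\O_\infty$, and $\drc\geq n+1$ for every action on $\z$.
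\end{theorem}
\begin{proof}
There is an integer $N\geq1$ with the following property. For every finite complex $W$ of dimension at most $2n$ and every $u\in H^n(W,\Z)$, some $\xi\in K^n(W)$ has $\ch(\xi)=Nu$. Indeed, it suffices to treat the universal class on a finite $2n$-skeleton of $K(\Z,n)$, and the Chern character is a rational isomorphism. Choose a prime $p>N$, together with $R$ and $c$ as in the definition of visibility.

Suppose that $\drc(\alpha)\leq d$, where $d=n-1$ in case (1) and $d=n$ in case (2). Put $Y:=E_{d+1}(R)$. By Section \ref{sec_joins}, there is a unital $\Gamma$-equivariant homomorphism $\varphi:C(Y)\to A_\infty$. We have $I(C(Y))=C(W)$ for $W:=(\widetilde M\times Y)/\Gamma$. Let $\pi:W\to M$ and $\kappa:W\to Y/R$ be the projections.

Both $M$ and $Y/R$ have dimension at most $n$. So the pullbacks of $c$ to these spaces lift to integral classes $\mu$ and $\omega$, and $\omega=0$ in case (1). The integer $b:=\langle\mu,[M]\rangle$ is prime to $p$. The $R$-covers of $M$ and of $Y/R$ pull back to the same cover of $W$. Hence $\pi^\ast\mu$ and $\kappa^\ast\omega$ agree modulo $p$, and we may write
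\[
\pi^\ast\mu-\kappa^\ast\omega=pu,\qquad u\in H^n(W,\Z).
\]
Choose $\xi\in K^n(W)$ with $\ch(\xi)=Nu$.

The map $K_\ast(I(c_0(A)))=\bigoplus_kK_\ast(I(A))\to K_\ast(I(\ell^\infty(A)))$ is injective, as one sees by evaluating coordinates. By the six-term sequence, $\varphi_\ast(\xi)$ lifts to a class $\eta\in K_n(I(\ell^\infty(A)))$. Let $\eta_k\in K_n(I(A))$ be its coordinates.

In case (1), choose $x\in K^n(M)$ with $\ch(x)=N\mu$. Then $\ch(\pi^\ast x-p\xi)=0$, so $l(\pi^\ast x-p\xi)=0$ for some $l\geq1$. By exactness, $l(\iota(x)-p\eta_k)=0$ for all but finitely many $k$. Applying a left inverse of $\iota$ and then the index, we find that $p$ divides $\ind(x)=Nb$. This is a contradiction.

In case (2), let $\tau$ be the invariant tracial state. Let $\tau'$ be the limit of $\tau$ along a free ultrafilter, a trace on $\ell^\infty(A)$ which descends to $A_\infty$. Since $\iota$ is surjective, each $\ind_\tau(\eta_k)$ is an integer. By naturality, $\ind_{\tau'\circ\varphi}(\xi)=\ind_{\tau'}(\eta)$ is the limit of these numbers, so it is an integer too.

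By Lemma \ref{lem_traces}, we may compute this number using the uniform measure on one orbit in $Y$. The orbit determines a copy of $\widehat M$ inside $W$, on which $\kappa$ is constant. Therefore $\langle u,[\widehat M]\rangle=|R|b/p$, and (I3) gives
\[
\ind_{\tau'\circ\varphi}(\xi)=Nb/p\notin\Z.
\]
This is again a contradiction.

For $A=\O_\infty$ and $A=\z$, the map $\iota$ is an isomorphism by (I1). The unique trace of $\z$ is invariant.
\end{proof}

\subsection{Amenable Groups}

Let $G$ be non-trivial, torsion-free and amenable. For a normal subgroup $H$ of finite index and $d\geq0$, put
\[
B_{H,d}:=C(E_{d+1}(G/H))\rtimes G.
\]
This algebra is nuclear and satisfies the UCT \cite{Tu99}. An invariant measure of full support gives a faithful tracial state $\tau$ on it. The induced map $\tau_\ast$ on $K_0$ is independent of the measure by Lemma \ref{lem_traces}.

\begin{lemma}\label{lem_inner}
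Let $\alpha$ be a strongly outer action of $G$ on a classifiable C*-algebra $A$. Suppose that $B_{H,d}$ embeds unitally in $\z$, or that $A$ is purely infinite and $B_{H,d}$ embeds unitally in $\O_\infty$. Then $\drc(\alpha,H)\leq d$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the target of the embedding. The canonical unitaries of $B_{H,d}$ define an inner action $\delta$ on $\mathcal D$, for which $C(E_{d+1}(G/H))\to\mathcal D$ is equivariant. Placing this homomorphism in later and later tensor factors shows that the action $\delta^{\otimes\infty}$ on $\mathcal D^{\otimes\infty}\cong\mathcal D$ has $\drc(\delta^{\otimes\infty},H)\leq d$. Now apply Theorem \ref{thm_absorption}.
\end{proof}

\begin{theorem}\label{thm_criterion}
Let $G$ be non-trivial, torsion-free and amenable, and let $\gamma$ be a strongly outer action of $G$ on $\z$. Then
\[
\drc(\gamma,H)\leq d\quad\Longleftrightarrow\quad\tau_\ast(K_0(B_{H,d}))=\Z.
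\]
In that case, $\drc(\alpha,H)\leq d$ for every strongly outer action $\alpha$ of $G$ on a classifiable C*-algebra.
\end{theorem}
\begin{proof}
If $\tau_\ast$ is integer-valued, then Theorem \ref{thm_embedding} and Lemma \ref{lem_inner} give the bound for every $\alpha$.

Conversely, suppose that $\drc(\gamma,H)\leq d$. A unital equivariant homomorphism $C(E_{d+1}(G/H))\to\z_\infty$ induces a homomorphism $B_{H,d}\to(\z\rtimes G)_\infty$. It pulls back a limit of the canonical trace of $\z\rtimes G$ to the trace given by an invariant measure. Projections in matrix algebras over $(\z\rtimes G)_\infty$ lift to sequences of projections. By Theorem \ref{thm_hk}, $K_0(C^\ast(G))\to K_0(\z\rtimes G)$ is an isomorphism and the trace is integer-valued on these groups. Hence $\tau_\ast$ is integer-valued.
\end{proof}

\begin{prop}\label{prop_cd}
Let $G$ be non-trivial and amenable with $n:=\cd(G)<\infty$. Every strongly outer action of $G$ on a classifiable C*-algebra $A$ has $\drc\leq n+1$. If $A$ is purely infinite, then $\drc\leq n$.
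\end{prop}
\begin{proof}
Note that $G$ is torsion-free. Fix $Q=G/H$, and first let $Y:=E_{n+2}(Q)$. This space is $n$-connected, and the cohomology of $G$ and of $H$ vanishes above degree $n$. By obstruction theory, there is a $G$-map $\sigma:EG\to Y$, and any two $G$-maps $Q\times EG\to Y$ are $G$-homotopic. Thus the class in $KK^G(C(Y),C(Q))$ of restriction to an orbit equals $[\sigma]\in KK^G(C(Y),\C)$ followed by the unit map $\C\to C(Q)$.

Passing to crossed products, the map $K_0(B_{H,n+1})\to K_0(C(Q)\rtimes G)$ factors through the inclusion of $C^\ast(G)$. This inclusion preserves the trace. So $\tau_\ast$ is integer-valued by Lemma \ref{lem_traces} and Theorem \ref{thm_hk}(3), and Theorem \ref{thm_criterion} applies.

Now let $Y:=E_{n+1}(Q)$, which is $(n-1)$-connected. There is still a $G$-map $\sigma:EG\to Y$. For $n\geq2$ this follows from obstruction theory, and for $n=1$ we have $G=\Z$ and $EG=\R$. The class $[\sigma]$ is a left inverse of the unit map. It therefore gives a homomorphism $K_0(B_{H,n})\to K_0(C^\ast(G))$ which preserves $[1]$. Composing with the trivial representation, we can apply Theorem \ref{thm_embedding}(2) and then Lemma \ref{lem_inner}.
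\end{proof}

\subsection{Proofs of Theorems \ref{thm_exact} and \ref{thm_linear}}

We need two facts about virtually polycyclic groups. Each has a finite index subgroup which is a lattice in a simply connected solvable Lie group \cite[Theorem 4.28]{Rag72}. The quotient is a closed, aspherical, parallelizable manifold whose dimension is the Hirsch length. Also, the profinite topology of such a group induces the full profinite topology on every subgroup \cite[Chapter 1]{Seg83}.

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Let $\Gamma=\pi_1(M)$ be the given subgroup. Since $\Gamma$ is good and $M$ is aspherical, the top class of $M$ modulo any prime comes from a finite quotient of $\Gamma$. Since $\Gamma$ has finite index, this quotient is dominated by the image of $\Gamma$ in a finite quotient of $G$. So $M$ is visible in $G$. Moreover, $G$ is good, and $\cd(G)=n$ by Serre's theorem on torsion-free groups. Hence $\scd(\G)\leq n+1$.

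By Theorems \ref{thm_obstruction} and \ref{thm_vai}, the only possible finite value on $\z$ is $n+1$. It occurs by Theorem \ref{thm_existence}. The trivial action has infinite dimension. This proves (1).

The values in (2) for $\z$ and $\O_\infty$ follow from Theorem \ref{thm_obstruction} and Proposition \ref{prop_cd}.

It remains to realize $0\leq d\leq n$. Put $X:=E_{d+1}(\G)$. Take a faithful covariant representation of $C(X)$ of infinite multiplicity on a separable Hilbert space $\mathcal H$. Let $\mathcal T$ be the Toeplitz--Pimsner algebra of the bimodule $\mathcal H\otimes C(X)$, with the induced action. By \cite{Kum04}, $\mathcal T$ is a unital Kirchberg algebra and the inclusion $C(X)\subset\mathcal T$ is a $KK$-equivalence. The diagonal action $\alpha$ on the UCT Kirchberg algebra $A:=\mathcal T^{\otimes\infty}$ has $\drc(\alpha)\leq d$.

For $d\geq1$, choose a subgroup $\Gamma'$ of Hirsch length $d$ which is the fundamental group of a closed, aspherical, parallelizable manifold $M'$. As above, $M'$ is visible in $G$. Colour the vertices of a barycentric subdivision of $M'$ by $0,\ldots,d$. Send each orbit of vertices of the universal cover equivariantly to the copy of $\G$ of its colour, and extend linearly. This gives a $\Gamma'$-map $\widetilde{M'}\to X$.

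Composing with the diagonal $X\to X^{\N}$ gives a left inverse of $C(M')\to I(C(X^{\N}))$. The inclusion $C(X^{\N})\subset A$ induces an isomorphism in K-theory. So by (I1), the map $\iota$ of Theorem \ref{thm_obstruction} has a left inverse, and $\drc(\alpha)\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
The group $G$ is residually finite, and it is virtually solvable by the Tits alternative. If (3) holds, then $\cd(G)<\infty$ \cite[Section 7]{Bie81}, and (2) follows from Proposition \ref{prop_cd}. To see that (2) implies (1), take the Bernoulli shift on $\z$.

Assume (1). A finite subgroup of $G$ embeds in a finite quotient, so the restricted action also has finite $\drc$. By \cite[Corollary 4.8]{HP15}, $G$ is torsion-free. Suppose that its Hirsch length is infinite. We show that the torus $\mathbb T^n$ is visible in $G$ for every $n$, which contradicts Theorem \ref{thm_obstruction}.

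Say $G\leq GL_m(\Bbbk)$. A finite index subgroup of $G$ is triangularizable over $\overline{\Bbbk}$, so it is an extension of a unipotent group $U$ by a finitely generated abelian group. Then $U$ is torsion-free and nilpotent of infinite Hirsch length, and in particular $\Bbbk$ has characteristic zero.

A maximal abelian normal subgroup of $U$ is its own centralizer. If it had finite rank $k$, the quotient of $U$ by it would embed as a unipotent subgroup of $GL_k(\Q)$, and $U$ would have finite Hirsch length. So $U$ contains a copy of $\Z^n$, with basis $g_1,\ldots,g_n$ say.

Let $\Lambda$ be the finitely generated ring generated by $1/m!$ and the entries of elements of $G$. The matrices $\log g_i\in M_m(\Lambda)$ are linearly independent over $\Q$. By Krull's intersection theorem, they stay independent over some finite-dimensional quotient of $\Lambda\otimes\Q$. The image of $\Lambda$ in this quotient lies in a subring $\Lambda'$ which is a free $\Z[1/l]$-module of finite rank, for some $l$.

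For all but finitely many primes $p$, the matrices $\log g_i$ are then independent over $\Z/p$ in $M_m(\Lambda'/p)$. Since $\prod g_i^{k_i}=\exp(\sum k_i\log g_i)$, the image of $\Z^n$ in the finite group $GL_m(\Lambda'/p)$ is $(\Z/p)^n$. The product of the $n$ coordinate classes pulls back to the top class of $\mathbb T^n$ modulo $p$.
\end{proof}

\section{The Set of Values}

In this section, $G$ is non-trivial and finitely generated. Let $r_d$ denote the value of $\drc$ for the natural action on $C(E_{d+1}(\G))$, so that $r_d\leq d$.

\subsection{Commutative C*-Algebras}

Barycentric coordinates embed $Y=E_m(Q)$ in an orthogonal representation of $Q$. We fix an equivariant retraction $r:U\to Y$ of an invariant open neighbourhood $U$. For a finite set $S\subset G$, call a map $f:X\to Y$ \emph{$(S,\epsilon)$-equivariant} if $\|f(gx)-gf(x)\|<\epsilon$ for all $g\in S$ and $x\in X$.

\begin{lemma}\label{lem_approx}
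We have $r_d\leq e$ if and only if the following holds. For every finite quotient $Q$, every finite $S\subset G$ and every $\epsilon>0$, there is a larger finite quotient $Q'$ and an $(S,\epsilon)$-equivariant map $E_{d+1}(Q')\to E_{e+1}(Q)$.
\end{lemma}
\begin{proof}
A sequence of such maps, with $S$ exhausting $G$ and $\epsilon\to0$, defines a unital equivariant homomorphism $C(E_{e+1}(Q))\to C(E_{d+1}(\G))_\infty$. Conversely, given such a homomorphism, lift the images of the coordinate functions to sequences in the dense subalgebra $\bigcup_{Q'}C(E_{d+1}(Q'))$. We obtain asymptotically equivariant maps whose distance from $E_{e+1}(Q)$ tends to zero uniformly. Compose them with $r$.
\end{proof}

\begin{prop}\label{prop_segment}
The finite values of $\drc$ for actions of $G$ are the integers $d$ with $r_d=d$. They form an initial segment.
\end{prop}
\begin{proof}
Suppose that $\drc(\alpha)=d$. Compose a unital equivariant homomorphism $C(E_{d+1}(\G))\to F(D,A)$ with the pullbacks along the maps of Lemma \ref{lem_approx}. This gives asymptotically equivariant unital homomorphisms $C(E_{r_d+1}(Q))\to F(D,A)$. The usual diagonal argument produces an equivariant one. Thus $d\leq r_d$, which proves the first assertion.

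If $r_d<d$, then joining the maps of Lemma \ref{lem_approx} with the quotient map $Q'\to Q$ shows that $r_{d+1}<d+1$. This proves the second.
\end{proof}

The maps in Lemma \ref{lem_approx} are only approximately equivariant, so ordinary obstruction theory does not rule them out. The next proposition does so by comparing an integral cycle with an averaged one, in the manner of a rotation number. A \emph{$Q$-lattice} is a $Q$-module which is free of finite rank over $\Z$.

\begin{prop}\label{prop_rotation}
Let $n\geq1$, let $Q$ be a finite quotient of $G$, and let $L$ be a $Q$-lattice. Suppose that some $c\in H^n(Q,L\otimes\Q/\Z)$ has non-zero image in $H^n(G,L\otimes\Q/\Z)$. Then $r_{n+1}=n+1$.
\end{prop}
\begin{proof}
Put $L^\ast:=\Hom(L,\Z)$. Since $\Q/\Z$ is injective, there is a class $z\in H_n(G,L^\ast)$ with $\langle c,z\rangle\neq0$ in $\Q/\Z$. Represent it by a cycle $\sum_j\Delta_j\otimes l_j$, where the $\Delta_j$ are finitely many $n$-simplices in a simplicial model of $EG$ and $l_j\in L^\ast$. Let $K$ be the union of the $\Delta_j$, and put $Z:=GK$. Choose a compactly supported function $\chi\geq0$ on $Z$ with $\sum_g\chi(g^{-1}t)=1$ for all $t\in Z$. Let $S$ be the finite set of those $g$ for which $t\mapsto\chi(gt)$ is not identically zero on $K$.

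Put $Y:=E_{n+1}(Q)$. Since $Y/Q$ has dimension $n$, the pullback of $c$ to $Y/Q$ lifts to a class $\omega$ with local coefficients $L\otimes\Q$. Represent $r^\ast\omega$ by a closed equivariant $n$-form $\Omega$ on $U$ with values in $L\otimes\R$.

Suppose that $r_{n+1}\leq n$. For small $\epsilon$, Lemma \ref{lem_approx} gives an $(S,\epsilon)$-equivariant map $f:X\to Y$, where $X=E_{n+2}(Q')$. Define
\[
F(x,t):=\sum_{g\in G}\chi(g^{-1}t)\,gf(g^{-1}x)\qquad(x\in X,\ t\in Z).
\]
Then $F$ is equivariant for the diagonal action, and $\|F(x,t)-f(x)\|<\epsilon$ for $t\in K$. So $F$ takes values in $U$.

We consider two cycles in $(X\times Z)/G$. Since $X$ is $n$-connected, the bundle $(X\times Z)/G\to Z/G$ has a section. Let $\zeta_1$ be the image of $z$ under it. Next, fix an orbit $O\subset X$ and put
\[
\zeta_2:=\frac1{|O|}\sum_{x\in O}\sum_j(\{x\}\times\Delta_j)\otimes l_j.
\]
Both cycles project to $z$. Again because $X$ is $n$-connected, the projection is an isomorphism on $H_n$ with coefficients $L^\ast\otimes\R$. Therefore
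\[
\langle r^\ast\omega,F_\ast\zeta_1\rangle=\langle r^\ast\omega,F_\ast\zeta_2\rangle.
\]

The cycle $F_\ast\zeta_1$ is the image of $z$ under a $G$-map $Z\to U$, and all $G$-maps $Z\to EQ$ are $G$-homotopic. So the left side reduces to $\langle c,z\rangle$ modulo $\Z$.

On the right side, each singular simplex of $F_\ast\zeta_2$ lies in a ball of radius $\epsilon$ centred on $Y$. Replace it by the affine simplex with the same vertices. The linear homotopy is equivariant and compatible with faces, so the homology class is unchanged. Integrating $\Omega$ bounds the right side by $C\epsilon^n$. Here $C$ depends only on the $l_j$ and on the size of $\Omega$ near $Y$, and not on $f$ or $Q'$. Letting $\epsilon\to0$ gives $\langle c,z\rangle=0$, a contradiction.
\end{proof}

\subsection{Simple C*-Algebras}

We now transfer commutative examples to simple algebras. The construction is a Goodearl limit, like those in \cite{HP26}. In place of matrix algebras we use free products, whose central sequences are trivial in trace by the classical spectral gap argument.

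\begin{prop}\label{prop_simple}
Let $X$ be a compact metrizable $G$-space with an invariant probability measure $\mu$ of full support. There is an action of $G$ on a unital, simple, separable, exact C*-algebra $A$ for which there are unital equivariant homomorphisms
\[
C(X)\to F(A)\quad\text{and}\quad F(A)\to C(X)_\infty.
\]
In particular, the actions on $A$ and on $C(X)$ have the same $\drc$.
\end{prop}
\begin{proof}
Let $B_1:=C^\ast_r(\F_2)$, with its trace $\tau_1$ and the trivial action. Suppose that $B_k$ is given, with a faithful invariant tracial state $\tau_k$. Put $A_k:=C(X,B_k)$, with the diagonal action. Give $C_k:=B_k\oplus A_k$ the trace $(1-2^{-k})\tau_k\oplus2^{-k}(\mu\otimes\tau_k)$. Let $B_{k+1}$ be the reduced free product of $C_k$ and $C^\ast_r(\F_2)$, where $G$ acts trivially on the second factor. This algebra is simple by \cite{Avi82} and exact by \cite{Dyk04}.

Define equivariant embeddings $A_k\to A_{k+1}$ by sending $f$ to the function $x\mapsto f(x)\oplus f\in C_k$, and let $A$ be the limit. The image of a non-zero $f$ vanishes nowhere, so it is full in $A_{k+1}$. Hence $A$ is simple. The central copies of $C(X)$ in the $A_k$ give the first homomorphism.

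The equivariant unital completely positive maps $\Psi_k:=\id\otimes\tau_k:A_k\to C(X)$ satisfy $\|\Psi_{k+1}|_{A_k}-\Psi_k\|\leq2^{1-k}$. They therefore converge to a map $\Psi:A\to C(X)$. We show that the induced map $A_\infty\to C(X)_\infty$ is multiplicative on $F(A)$.

Fix $k$, and let $u,v\in B_k\subset A_k$ be the generators of the last copy of $\F_2$. For $m\geq k$, let $j:B_k\to B_m$ be obtained by iterating $b\mapsto b\oplus0$, and put $p:=j(1)$. Then $\tau_m(1-p)\leq2^{1-k}$. For $f\in A_k$, the value at $x$ of its image in $A_m$ commutes with $p$, and its compression by $p$ is $j(f(x))$.

Let $\F_2$ act on $pL^2(B_m)p\ominus\C p$ by conjugation with $j(u)$ and $j(v)$. One summand is $\ell^2(\F_2\setminus\{e\})$, where the stabilizers are cyclic. The other summands come from the orthogonal complements of free factors, which are multiples of coarse bimodules. So this representation is weakly contained in the regular representation. Since $\F_2$ is not amenable, there is a universal constant $\kappa$ such that
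\[
\|\xi\|_2\leq\kappa\big(\|j(u)\xi j(u)^\ast-\xi\|_2+\|j(v)\xi j(v)^\ast-\xi\|_2\big)
\]
for all $\xi$ in this space.

Let $a\in A_m$ be a contraction which commutes with $u$ and $v$ up to $\eta$. For every $x$, the element $pa(x)p$ is within $2\kappa\eta$ of $\C p$ in $2$-norm. Thus $a(x)$ is within $2\kappa\eta+3\cdot2^{(1-k)/2}$ of a scalar. Letting $m\to\infty$, we get
\[
\|\Psi(a^\ast a)-\Psi(a)^\ast\Psi(a)\|^{1/2}\leq2\kappa\eta+3\cdot2^{(1-k)/2}.
\]
For the terms of a central sequence, we may eventually take $k$ arbitrarily large and $\eta$ arbitrarily small. So $F(A)$ lies in the multiplicative domain, and we obtain the second homomorphism.

The first homomorphism, with the diagonal argument used in Proposition \ref{prop_segment}, shows that $\drc$ on $A$ is at most $\drc$ on $C(X)$. The second gives the reverse inequality.
\end{proof}

\subsection{A Group with Few Values}

The next example is a right-angled Artin group extended by a shift. The defining graph has no triangles, but its profinite closure has large cliques. The upper bound uses the tent functions familiar from \cite{HWZ15}.

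\begin{prop}\label{prop_example}
There is a torsion-free, residually finite group $G$ on two generators such that $\scd(\G)=+\infty$ and $r_d\leq23$ for all $d$.
\end{prop}
\begin{proof}
Choose positive integers $s_k$ such that $s_{k+1}>2s_k$, the odd part of $k!$ divides $s_k$, and every tail of the sequence is dense in the $2$-adic integers $\Z_2$. Put $\Sigma:=\{\pm s_k\}$. Its closure in $\overline\Z=\Z_2\times\prod_{p\neq2}\Z_p$ is $\Sigma\cup(\Z_2\times0)$, which meets $\Z$ in $\Sigma\cup\{0\}$. Define
\[
N:=\langle a_i\ (i\in\Z):[a_i,a_j]=1\text{ whenever }i-j\in\Sigma\rangle,\qquad G:=N\rtimes\langle t\rangle,
\]
where $ta_it^{-1}=a_{i+1}$. Let $N_\ell$ be the subgroup generated by the $a_i$ with $|i|\leq\ell$. It is a right-angled Artin group whose graph has no triangles. So it is good with $\cd(N_\ell)\leq2$, and $\scd(\overline{N_\ell})\leq3$.

Reducing indices modulo $n$ maps $G$ onto $N^{(n)}\rtimes\Z/n$, where $N^{(n)}$ is the right-angled Artin group on $\Z/n$ defined by $\Sigma+n\Z$. By our description of the closure of $\Sigma$, for each $\ell$ there is an $n$ such that $[-\ell,\ell]$ embeds as an induced subgraph of this graph. Then $N_\ell$ maps isomorphically onto a retract of $N^{(n)}$. It follows that $G$ is residually finite, and that it induces the full profinite topology on $N_\ell$.

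For $\xi\in\overline\Z$, put $a_\xi:=t^\xi a_0t^{-\xi}\in\G$. By continuity, the elements $a_\xi$ with $\xi\in\Z_2\times0$ commute with each other. Any $k$ of them map to part of a basis of the base group of the quotient $\Z/m\wr\Z/n$, for every $m$ and suitable $n$. So they topologically generate a copy of $\overline\Z^k$, and $\scd(\G)=+\infty$.

Now fix $d$, a finite quotient $Q$, and $\ell\geq1$. Put $X:=E_{d+1}(\G)$. Repeated use of Theorem \ref{thm_vai} for $N_\ell$ gives an $N_\ell$-map $X\to E_4(Q)$. Write $h_{i,q}$ for its barycentric coordinates, where $0\leq i\leq3$ and $q\in Q$. The same theorem for $G/N\cong\Z$ gives a $G$-map $X\to E_3(\Z/2\ell)$. Write $\theta_{c,j}$ for its coordinates, where $0\leq c\leq2$ and $j\in\Z/2\ell$. For $e\in\{0,1\}$, define
\[
f_{(c,e,i),q}:=\sum_{|j|<\ell}\Big(1-\frac{|j|}\ell\Big)\,\theta_{c,j+e\ell}\cdot\big(t^j\cdot h_{i,t^{-j}q}\big).
\]
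For fixed $(c,e,i)$, these functions are pairwise orthogonal in $q$. The sum of all of them is $1$. So they are the coordinates of a map $X\to E_{24}(Q)$.

Since $a_0t^j=t^ja_{-j}$ and $a_{-j}\in N_\ell$, this map commutes with $a_0$. Each coordinate commutes with $t$ up to $1/\ell$. Letting $\ell\to\infty$ gives $r_d\leq23$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_values}}

\begin{proof}
The first two assertions follow from Proposition \ref{prop_segment}, and from Proposition \ref{prop_simple} applied to $X=E_{d+1}(\G)$. The last assertion is Proposition \ref{prop_example}. By Theorem \ref{thm_vai}, no finite value exceeds $\scd(\G)$. Since $\scd(\G)\geq2$, it remains to show in each case that every integer $d$ with $2\leq d\leq\scd(\G)$ belongs to the segment.

(a) There is a discrete module $M$ with $H^m(\G,M)\neq0$ for some $m\geq d$. Cohomology commutes with direct limits, so we may take $M$ to be finitely generated. Write $M$ as a quotient of a lattice over a finite quotient of $G$; the kernel is again a lattice. The long exact sequence gives a lattice $L$ and an integer $n\in\{m-1,m\}$ with $H^{n+1}(\G,L)\neq0$.

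As $n\geq1$ and the higher cohomology of $L\otimes\Q$ vanishes, this group is isomorphic to $H^n(\G,L\otimes\Q/\Z)$. The module $L\otimes\Q/\Z$ is a union of finite modules, and $G$ is good and of type $FP_\infty$. So the group maps isomorphically onto $H^n(G,L\otimes\Q/\Z)$. Every class in it is inflated from a finite quotient. By Proposition \ref{prop_rotation}, the segment contains $n+1\geq d$.

(b) Property $(\tau)$ provides a finite set $S$ and a constant $\kappa$ such that
\[
\|\phi-\mathrm{mean}(\phi)\|_2\leq\kappa\max_{g\in S}\|\phi(g\,\cdot)-\phi\|_2
\]
for every function $\phi$ from a finite quotient of $G$ to a Euclidean space. Suppose that $r_d<d$, and fix a finite quotient $Q$. Let $f:E_{d+1}(Q')\to E_d(Q)$ be $(S,\epsilon)$-equivariant, and consider the equivariant map
\[
\bar f(x):=\frac1{|Q'|}\sum_{q\in Q'}q^{-1}f(qx).
\]
Applying the inequality to $\phi(q)=q^{-1}f(qx)$ shows that $\bar f(x)$ is within $\kappa\epsilon$ of $E_d(Q)$. For small $\epsilon$, we thus obtain a $G$-map $r\circ\bar f:E_{d+1}(Q')\to E_d(Q)$.

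Let $M$ be a $Q$-module. The composition
\[
H^d(Q,M)\to H^d(Q',M)\to H^d_{Q'}(E_{d+1}(Q'),M)
\]
factors through $H^d_Q(E_d(Q),M)=0$. The second arrow is injective, because $E_{d+1}(Q')$ is $(d-1)$-connected. So the inflation map is zero. Since $Q$ was arbitrary, $H^d(\G,\cdot)$ vanishes on all discrete modules. By dimension shifting, $\scd(\G)<d$, a contradiction.

(c) Let $R$ be a non-trivial finite subgroup of $G$, and choose a finite quotient $Q$ in which it embeds. Suppose that $r_d<d$. Average an $(R,\epsilon)$-equivariant map over $R$ and compose with $r$. This gives an $R$-map $E_{d+1}(Q')\to E_d(Q)$ between free $R$-complexes. The source is $(d-1)$-connected and the target has dimension $d-1$, which contradicts Dold's theorem \cite{Dol83}.
\end{proof}

\begin{thebibliography}{CGSTW}

\bibitem[AFW15]{AFW15} M. Aschenbrenner, S. Friedl and H. Wilton. \emph{3-Manifold Groups}. European Mathematical Society, 2015.

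\bibitem[Ati76]{Ati76} M. F. Atiyah. ``Elliptic operators, discrete groups and von Neumann algebras''. \emph{Ast\'erisque} 32--33 (1976), 43--72.

\bibitem[Avi82]{Avi82} D. Avitzour. ``Free products of C*-algebras''. \emph{Trans. Amer. Math. Soc.} 271 (1982), 423--435.

\bibitem[Bie81]{Bie81} R. Bieri. \emph{Homological Dimension of Discrete Groups}. Second edition. Queen Mary College Mathematics Notes, 1981.

\bibitem[CGSTW]{CGSTW} J. R. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White. ``Classifying $\ast$-homomorphisms I: Unital simple nuclear C*-algebras''. arXiv:2307.06480.

\bibitem[Dol83]{Dol83} A. Dold. ``Simple proofs of some Borsuk--Ulam results''. \emph{Contemp. Math.} 19 (1983), 65--69.

\bibitem[Dyk04]{Dyk04} K. J. Dykema. ``Exactness of reduced amalgamated free product C*-algebras''. \emph{Forum Math.} 16 (2004), 161--180.

\bibitem[Gar26]{Gar26} E. Gardella. ``A classification theorem for amenable, strongly outer actions''. arXiv:2612.11494.

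\bibitem[GHV22]{GHV22} E. Gardella, I. Hirshberg and A. Vaccaro. ``Strongly outer actions of amenable groups on $\z$-stable nuclear C*-algebras''. \emph{J. Math. Pures Appl.} 162 (2022), 76--123.

\bibitem[GJZ08]{GJZ08} F. Grunewald, A. Jaikin-Zapirain and P. A. Zalesskii. ``Cohomological goodness and the profinite completion of Bianchi groups''. \emph{Duke Math. J.} 144 (2008), 53--72.

\bibitem[GS24]{GS24} J. Gabe and G. Szab\'o. ``The dynamical Kirchberg--Phillips theorem''. \emph{Acta Math.} 232 (2024), 1--77.

\bibitem[HK01]{HK01} N. Higson and G. Kasparov. ``$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space''. \emph{Invent. Math.} 144 (2001), 23--74.

\bibitem[HP15]{HP15} I. Hirshberg and N. C. Phillips. ``Rokhlin dimension: obstructions and permanence properties''. \emph{Doc. Math.} 20 (2015), 199--236.

\bibitem[HP26]{HP26} I. Hirshberg and N. C. Phillips. ``Values of Rokhlin dimension for actions of compact groups''. \emph{Int. Math. Res. Not.} 2026, no. 17, rnag197.

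\bibitem[HWZ15]{HWZ15} I. Hirshberg, W. Winter and J. Zacharias. ``Rokhlin dimension and C*-dynamics''. \emph{Comm. Math. Phys.} 335 (2015), 637--670.

\bibitem[JS99]{JS99} X. Jiang and H. Su. ``On a simple unital projectionless C*-algebra''. \emph{Amer. J. Math.} 121 (1999), 359--413.

\bibitem[Kum04]{Kum04} A. Kumjian. ``On certain Cuntz--Pimsner algebras''. \emph{Pacific J. Math.} 217 (2004), 275--289.

\bibitem[Lia17]{Lia17} H.-C. Liao. ``Rokhlin dimension of $\Z^m$-actions on simple C*-algebras''. \emph{Internat. J. Math.} 28 (2017). arXiv:1608.01051.

\bibitem[Lor08]{Lor08} K. Lorensen. ``Groups with the same cohomology as their profinite completions''. \emph{J. Algebra} 320 (2008), 1704--1722.

\bibitem[MN06]{MN06} R. Meyer and R. Nest. ``The Baum--Connes conjecture via localisation of categories''. \emph{Topology} 45 (2006), 209--259.

\bibitem[Rag72]{Rag72} M. S. Raghunathan. \emph{Discrete Subgroups of Lie Groups}. Springer, 1972.

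\bibitem[Seg83]{Seg83} D. Segal. \emph{Polycyclic Groups}. Cambridge University Press, 1983.

\bibitem[Ser97]{Ser97} J.-P. Serre. \emph{Galois Cohomology}. Springer, 1997.

\bibitem[SWZ19]{SWZ19} G. Szab\'o, J. Wu and J. Zacharias. ``Rokhlin dimension for actions of residually finite groups''. \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2248--2304.

\bibitem[Sza19]{Sza19} G. Szab\'o. ``Actions of certain torsion-free elementary amenable groups on strongly self-absorbing C*-algebras''. \emph{Comm. Math. Phys.} 371 (2019), 267--284.

\bibitem[Tu99]{Tu99} J.-L. Tu. ``La conjecture de Baum--Connes pour les feuilletages moyennables''. \emph{$K$-Theory} 17 (1999), 215--264.

\bibitem[Vai26]{Vai26} P. Vaidyanathan. ``Values of Rokhlin dimension for integer actions''. arXiv:2611.07556.

\bibitem[Wou23]{Wou23} L. Wouters. ``Equivariant $\z$-stability for single automorphisms on simple C*-algebras with tractable trace simplices''. \emph{Math. Z.} 304 (2023). arXiv:2105.04469.

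\end{thebibliography}
\end{document}
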